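\documentclass[twocolumn,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\kb}{k_{\rm B}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Loss features in ultracold lanthanide gases: an area law for resonances of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loss resonances in dysprosium have been classified through the density and temperature dependence of their peak loss rate. This method requires a narrow molecular level that decays much faster than it dissociates, and it leaves several lines unassigned. Here we remove both requirements by considering the area of the loss line. For a resonant dimer destroyed by collisions and by the trapping light, we show that the exponents $\gamma$, $\chi$ and $\iota$ of the area with respect to density, temperature and light intensity obey $\chi+1/2=(\ell+1/2)(2-\gamma-\iota)$, where $\ell$ is the entrance partial wave. This relation holds for all values of the widths, throughout the crossover from two- to three-body loss, and is unaffected by level shifts and field noise. The sum $\gamma+\iota$ is below 2 for a dimer and at least 2 for a trimer. We also bound the exponents of the peak rate for arbitrary widths, and use these bounds to reassess the measurements on $^{162}$Dy.
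\end{abstract}

\maketitle

\section{Introduction}

Atom loss is the most accessible signature of a scattering resonance in an ultracold gas \cite{Chin2010}. In lanthanides, where resonances are numerous and hard to predict, one would like the loss itself to reveal the nature of each line: whether the resonant state contains two or three atoms, and in which partial wave it is formed. Two descriptions are commonly used. In the first, two atoms form a dimer that is then quenched by a third atom \cite{Yurovsky2003,Beaufils2009,Li2018,Fouche2019,Waseem2019,Thielemann2026}. In the second, three atoms couple directly to a trimer \cite{Maier2015,Khlebnikov2021}.

Lecomte \textit{et al.}~\cite{Lecomte2024} applied these descriptions to 11 lines of $^{162}$Dy. For a dimer with entrance width $\Gamma_e$ and decay rate $\Gamma_d$ such that
\begin{equation}
\hbar\Gamma_e\ll\hbar\Gamma_d\ll\kb T ,
\label{eq:old}
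\end{equation}
they showed that the peak loss is a two-body process with coefficient $L_2\propto T^{\ell-1}$, and they assigned six lines to the $s$ wave on this basis. One line, tentatively assigned to the $d$ wave, departed from this law. Three lines with an intermediate density dependence could not be analysed, and for the last one a dimer could not be distinguished from a trimer. Later work has shown that Eq.~(\ref{eq:old}) is restrictive. Journeaux \textit{et al.}~\cite{Journeaux2026} measured the parameters of the line near 5.15~G, which give $\hbar\Gamma_e\gtrsim\kb T$. They also found a molecular decay that they attribute to the trapping light, as was observed for DyK \cite{Soave2023}. They calculated the $s$-wave loss rate for arbitrary widths, and Thielemann \textit{et al.}~\cite{Thielemann2026} studied how the competition between $\Gamma_e$ and $\Gamma_d$ reshapes atom-ion resonances in several partial waves. In these treatments the temperature dependence involves the widths as well as $\ell$, and $\ell$ can no longer be read from it.

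In this article, we show that $\ell$ can be obtained without knowing or constraining any width. The method uses the loss rate integrated over the magnetic field. The starting point is familiar from nuclear physics, where the area of a narrow Breit-Wigner line defines the resonance strength $\propto\Gamma_e\Gamma_d/(\Gamma_e+\Gamma_d)$ \cite{Fowler1967}. When the integration runs over the position of the level instead of the collision energy, the line need not be narrow. We deduce an exact relation between three measurable exponents, Eq.~(\ref{eq:main}), and a criterion that separates dimers from trimers, Eq.~(\ref{eq:criterion}). To our knowledge, neither has been given before. Finally, we determine what can still be inferred from peak rates when Eq.~(\ref{eq:old}) fails. All results are analytical and hold within the model of Sec.~\ref{sec:model}. We report no new measurements.

\section{Area of a loss feature}
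\label{sec:area}

We consider $N$ identical bosons of mass $m$, polarized in the lowest Zeeman sublevel. They form a non-degenerate gas of temperature $T$ and peak density $n_0$ in a deep harmonic trap made with light of intensity $I$. We denote by $\beta=-\dot N/N$ the initial loss rate due to the resonance, after subtraction of the background. The area of the line is
\begin{equation}
\Ar(n_0,T,I)=\int dB\;\beta ,
\end{equation}
and we define its exponents by
\begin{equation}
\gamma=\frac{\partial\ln\Ar}{\partial\ln n_0},\quad
\chi=\frac{\partial\ln\Ar}{\partial\ln T},\quad
\iota=\frac{\partial\ln\Ar}{\partial\ln I}.
\label{eq:exponents}
\end{equation}
The same derivatives of $\ln\beta$ at a fixed field are written $\gamma_B$, $\chi_B$ and $\iota_B$. For $\gamma_B=1$ (resp.\ 2), $\chi_B$ is the temperature exponent of $L_2$ (resp.\ $L_3$) used in Ref.~\cite{Lecomte2024}.

Since $n_0\propto N(I/T)^{3/2}$ in an optical trap, the three exponents follow from ordinary scans. Varying $N$ gives $\gamma$. Varying $T$ at fixed $N$ gives the slope $\alpha=\chi-3\gamma/2$. Varying the trap power at fixed $N$ and $T$ gives the slope $\iota+3\gamma/2$.

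We write $\overline{f}=N^{-1}\int d^3r\,n(\mathbf r)f$ for an average over the cloud. If $f$ depends on position only through the density, then
\begin{equation}
\overline{f}=\frac{2}{\sqrt\pi}\int_0^\infty dy\,\sqrt y\,e^{-y}f(n_0e^{-y}).
\label{eq:trap}
\end{equation}
The weight in Eq.~(\ref{eq:trap}) is independent of $n_0$, $T$ and $I$. We use no other property of the trap, so the results below also hold in a uniformly illuminated box.

\section{Microscopic description of the loss line}
\label{sec:model}

Our assumptions are those of the usual resonant models, with no condition on the widths. (i) The atoms have a Boltzmann distribution and are lost slowly. (ii) The line is due to a single closed-channel level, whose population is stationary and set by the local density. (iii) The energy of this level varies linearly with $B$, while its couplings and decay rates are constant across the line.

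\subsection{The resonant dimer}

The closed-channel state $|\phi\rangle$ has energy $E_d=\delta\mu\,(B-B_0)+V(\mathbf r)$ above threshold, where $\delta\mu$ is the differential magnetic moment and $V$ a differential light shift. No lower spin channel is open, so a dimer that does not dissociate must be destroyed by a photon or by a third atom:
\begin{equation}
\Gamma_d=\Gamma_o+\Gamma_c,\qquad \Gamma_o\propto I,\qquad \Gamma_c=Kn(\mathbf r).
\end{equation}
These processes remove two and three atoms, respectively. We take $\Gamma_o$ to be uniform, which is accurate to order $\kb T/U_0$ for a trap depth $U_0$. For now we also take $K$ to be independent of $T$.

The open-channel Hamiltonian $H_{\rm op}$ may contain any interaction, including the anisotropic dipolar one. Its symmetrized scattering states $|E,\nu\rangle$ are normalized per unit energy, with $\nu$ labelling the incident wave. They are coupled to $|\phi\rangle$ by an operator $W$. We set $w_\nu(E)=\langle\phi|W|E,\nu\rangle$ and
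\begin{equation}
\langle\phi|W\frac{1}{E+i0-H_{\rm op}}W|\phi\rangle=\Delta(E)-\frac{i\hbar}{2}\Gamma_e(E),
\end{equation}
so that $\hbar\Gamma_e=2\pi\sum_\nu|w_\nu|^2$.

In a stationary state with closed-channel amplitude $c_\nu$, the open-channel component is $|E,\nu\rangle+c_\nu(E+i0-H_{\rm op})^{-1}W|\phi\rangle$. Projecting the Schr\"odinger equation on $|\phi\rangle$, whose energy is $E_d-i\hbar\Gamma_d/2$, gives the standard result \cite{Chin2010}
\begin{equation}
c_\nu=\frac{w_\nu(E)}{E-E_d-\Delta(E)+i\hbar\Gamma/2},\quad \Gamma=\Gamma_e(E)+\Gamma_d .
\end{equation}

Let $\Lambda=(2\pi\hbar^2/m\kb T)^{1/2}$. Per unit volume, the number of pairs in a given relative state of energy $E$ is $(n\Lambda^3)^2(\sqrt2/\Lambda)^3e^{-E/\kb T}$. The density of dimers is therefore
\begin{equation}
n_d=2\sqrt2\,n^2\Lambda^3\int_0^\infty dE\,e^{-E/\kb T}\sum_\nu|c_\nu|^2 ,
\end{equation}
and $\dot n=-(2\Gamma_o+3\Gamma_c)\,n_d$. We obtain
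\begin{equation}
\beta=2\sqrt2\,\Lambda^3\;\overline{n\int_0^\infty dE\,e^{-E/\kb T}\,G\;\mathcal L(E-E_d-\Delta)}\, ,
\label{eq:beta}
\end{equation}
with
\begin{equation}
G=\frac{\Gamma_e\,(2\Gamma_o+3\Gamma_c)}{\Gamma_e+\Gamma_o+\Gamma_c},\quad
\mathcal L(\delta)=\frac{\hbar\Gamma/2\pi}{\delta^2+\hbar^2\Gamma^2/4}.
\label{eq:G}
\end{equation}
For a zero-range $s$-wave coupling and $\Gamma_c=0$, this is the stationary loss rate of Ref.~\cite{Journeaux2026}.

At low energy, the threshold law \cite{Wigner1948} reads
\begin{equation}
\Gamma_e(E)\propto E^{\ell+1/2},
\label{eq:wigner}
\end{equation}
where $\ell$ is the lowest partial wave coupled to $|\phi\rangle$.

\subsection{The resonant trimer}

For three atoms entering with grand angular momentum $\lambda$, we use the threshold law $\Gamma_e\propto E^{\lambda+2}$ of Ref.~\cite{Maier2015}. A trimer can break up spontaneously into an atom and a deep dimer, at a rate $\Gamma_i$. We also allow for optical and collisional decay, which remove three and four atoms, so that $\Gamma_d=\Gamma_i+\Gamma_o+\Gamma_c$. The number of triplets per unit volume in a relative state of energy $E$ is $3\sqrt3\,n^3\Lambda^6e^{-E/\kb T}$. Equation~(\ref{eq:beta}) then holds with $2\sqrt2\,\Lambda^3n$ replaced by $3\sqrt3\,\Lambda^6n^2$, and $G$ replaced by
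\begin{equation}
G_t=\frac{\Gamma_e\,(3\Gamma_i+3\Gamma_o+4\Gamma_c)}{\Gamma_e+\Gamma_i+\Gamma_o+\Gamma_c}.
\label{eq:Gt}
\end{equation}

\paragraph*{Discussion.} The width of $\mathcal L$ depends on $E$. The integral over $E$ in Eq.~(\ref{eq:beta}) is thus not a convolution, and it simplifies only in limits such as Eq.~(\ref{eq:old}). By contrast, at fixed $E$ and $\mathbf r$, the function $\mathcal L$ is always a normalized Lorentzian in $E_d$. The next section rests on this observation.

\section{Area vs.\ density, temperature and intensity}

We first derive the relation between the exponents of a dimer (\S\ref{sec:dimer}). We then compare it with the trimer case (\S\ref{sec:trimer}) and examine its use in practice (\S\ref{sec:practice}).

\subsection{Determination of the partial wave}
\label{sec:dimer}

The integrand of Eq.~(\ref{eq:beta}) is positive, so we may integrate over $B$ first, using $\int dB\,\mathcal L=1/|\delta\mu|$. With $E=x\kb T$, this gives
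\begin{equation}
\Ar=\frac{2\sqrt2\,\Lambda^3\kb T}{|\delta\mu|}\;\overline{n\int_0^\infty dx\,e^{-x}\,G}\, .
\label{eq:area}
\end{equation}
The shifts $\Delta(E)$ and $V(\mathbf r)$ have disappeared, and Eq.~(\ref{eq:trap}) applies. The variables now enter in a simple way. The temperature appears in the prefactor, which scales as $T^{-1/2}$, and in $\Gamma_e(x\kb T)$. The intensity appears in $\Gamma_o$. The density appears in the factor $n$ and in $\Gamma_c$.

We introduce the logarithmic derivatives $g_j=\partial\ln G/\partial\ln\Gamma_j$:
\begin{align}
g_e&=\frac{\Gamma_d}{\Gamma},\nonumber\\
g_o&=\frac{2\Gamma_o}{2\Gamma_o+3\Gamma_c}-\frac{\Gamma_o}{\Gamma},\label{eq:g}\\
g_c&=\frac{3\Gamma_c}{2\Gamma_o+3\Gamma_c}-\frac{\Gamma_c}{\Gamma}.\nonumber
\end{align}
They are bounded, and they satisfy $g_e+g_o+g_c=1$ at every energy and position. Let $\av{\cdot}$ denote the average over $x$ and over the cloud with the positive weight $n\,e^{-x}G$ of Eq.~(\ref{eq:area}), and let $p(E)=d\ln\Gamma_e/d\ln E$. Differentiating under the integral, we find
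\begin{equation}
\gamma=1+\av{g_c},\quad \iota=\av{g_o},\quad \chi=-\tfrac12+\av{p\,g_e}.
\end{equation}
It follows that
\begin{equation}
2-\gamma-\iota=\av{\Gamma_d/\Gamma}\equiv u,\qquad 0<u<1 .
\label{eq:u}
\end{equation}
The quantity $u$ is the mean probability that a dimer is destroyed before it dissociates. It contains all the dependence on the widths, and Eq.~(\ref{eq:u}) shows that it is measurable. Dividing $\chi+1/2$ by $u$, we get
\begin{equation}
\frac{\chi+1/2}{2-\gamma-\iota}=\frac{\av{p(E)\,\Gamma_d/\Gamma}}{\av{\Gamma_d/\Gamma}} .
\label{eq:pbar}
\end{equation}
The right-hand side is an average of $p(E)$ with a positive weight. In the threshold regime (\ref{eq:wigner}), $p$ is constant and we reach our main result:
\begin{equation}
\boxed{\;\ell+\frac12=\frac{\chi+1/2}{2-\gamma-\iota}\;}
\label{eq:main}
\end{equation}
It holds for any values of $\hbar\Gamma_e$, $\hbar\Gamma_o$ and $\hbar\Gamma_c$, relative to each other and to $\kb T$. It requires no knowledge of $\delta\mu$ or of the absolute density.

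In the plane $(\gamma+\iota,\chi)$, all dimers of a given partial wave lie on the segment joining $(1,\ell)$ to $(2,-1/2)$. The regime (\ref{eq:old}) corresponds to the first endpoint, where the peak height $\propto T^{\ell-1}$ of Ref.~\cite{Lecomte2024} is multiplied by a line width $\propto T$. Lines with an intermediate density exponent lie inside the segment and are assigned by the same formula. If optical decay is negligible, the two scans of Ref.~\cite{Lecomte2024}, applied to the area, are sufficient:
\begin{equation}
\ell=\frac{\alpha+2\gamma-1/2}{2-\gamma}\qquad(\Gamma_o=0).
\end{equation}

The result can also be stated without local slopes. Multiplying $T$ by $\kappa$, and both $n_0$ and $I$ by $\kappa^{\ell+1/2}$, multiplies $G$ by $\kappa^{\ell+1/2}$. Hence
\begin{equation}
\Ar=T^{2\ell+1/2}\;\Phi\!\left(\frac{n_0}{T^{\ell+1/2}},\frac{I}{T^{\ell+1/2}}\right)
\label{eq:collapse}
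\end{equation}
for some function $\Phi$. The data taken on one line must collapse in these variables. The derivative of Eq.~(\ref{eq:collapse}) is Eq.~(\ref{eq:main}), and $u>0$, so they can do so for only one value of $\ell$.

When the decay is purely optical, the widths follow as well. Appendix~\ref{app:mono} shows that $u$ then fixes the ratio $\Gamma_d/\Gamma_e(\kb T)$ uniquely. The magnitude of $\Ar$ gives $\Gamma_d$ if $\delta\mu$ is known, as it now is for 83 lines of $^{162}$Dy \cite{Veschambre2026}.

\subsection{Dimer versus trimer}
\label{sec:trimer}

For a trimer, the same integration gives $\Ar\propto T^{-2}\,\overline{n^2\int dx\,e^{-x}G_t}$. With averages now weighted by $n^2e^{-x}G_t$, we obtain
\begin{align}
\chi&=-2+(\lambda+2)\av{\Gamma_d/\Gamma},\label{eq:chit}\\
\gamma+\iota&=2+\av{\frac{3\Gamma_o+4\Gamma_c}{3\Gamma_i+3\Gamma_o+4\Gamma_c}-\frac{\Gamma_o+\Gamma_c}{\Gamma}}.
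\label{eq:st}
\end{align}
The first fraction in Eq.~(\ref{eq:st}) is at least $(\Gamma_o+\Gamma_c)/\Gamma_d$, and therefore at least equal to the second. Together with Eq.~(\ref{eq:u}), this proves that
\begin{equation}
\begin{aligned}
1<\gamma+\iota<2&\qquad\text{for a dimer},\\
2\le\gamma+\iota<3&\qquad\text{for a trimer}.
\end{aligned}
\label{eq:criterion}
\end{equation}
This criterion does not use the threshold laws.

The delicate case is that of a line with $\gamma+\iota=2$ within error bars, such as the three-body line of Ref.~\cite{Lecomte2024}. It may be a trimer with spontaneous decay, or a dimer with $u\to0$. The temperature exponent separates the two. For the dimer, Eq.~(\ref{eq:main}) imposes $\chi\to-1/2$, for every $\ell$ and at every temperature in this regime. For the trimer with $\Gamma_d=\Gamma_i$, Eq.~(\ref{eq:chit}) and Appendix~\ref{app:mono} show that $\chi$ decreases strictly from $\lambda$ to $-2$ as $T$ increases. It can thus equal $-1/2$ at one temperature only.

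\subsection{Practical considerations}
\label{sec:practice}

Several effects that bias a peak rate leave Eq.~(\ref{eq:main}) unchanged. Slow field noise, gradients and differential light shifts only move loss from one field to another. In particular, the trap power can be varied even though it displaces the line. Unresolved components that do not interfere, such as levels with different projections of the angular momentum, simply enlarge the set over which $\av{\cdot}$ is taken. Equation~(\ref{eq:main}) still holds if they share the same $\ell$.

Other effects give corrections that are easy to evaluate.

(i) Away from threshold, Eq.~(\ref{eq:pbar}) remains exact. For instance, a background scattering length $a_{\rm bg}$ gives $\Gamma_e\propto k/(1+k^2a_{\rm bg}^2)$ in the $s$ wave, with $E=\hbar^2k^2/m$. This lowers $p$ by less than $k^2a_{\rm bg}^2$, which is about $0.04$ for $^{162}$Dy with $a_{\rm bg}=140\,a_0$ and $E=\kb\times2\,\mu$K. The values to be distinguished are $1/2$ and $5/2$.

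(ii) If $K\propto T^\zeta$, then $\chi$ acquires the additional term $\zeta\av{g_c}$. One must replace $\chi$ by $\chi-\zeta(\gamma-1)$ in Eq.~(\ref{eq:main}).

(iii) The wings of Eq.~(\ref{eq:beta}) fall as $(B-B_0)^{-2}$. The area outside a wide scan $|B-B_0|<B_w$ is $B_w[\beta(B_0+B_w)+\beta(B_0-B_w)]$, up to terms of order $B_w^{-3}$.

The $s$- and $d$-wave predictions for $\chi$ differ by $2u$, so the assignment loses precision as $u\to0$. In this limit the area no longer depends on $\Gamma_e$ at all. If the dimer absorbs the trapping light, $u$ can be increased by raising the intensity.

The model itself does not cover degenerate gases, interfering levels, elastic atom-dimer collisions, or the three-body correlations that dominate recombination at a broad resonance.

\section{Peak rates and the $^{162}$Dy lines}

The published exponents refer to the peak of each line and not to its area. We now find out what they imply when Eq.~(\ref{eq:old}) is not assumed. In this section we adopt the threshold laws and neglect $V$ and the energy dependence of $\Delta$, as in Ref.~\cite{Lecomte2024}.

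\subsection{Bounds for arbitrary widths}

Let $D=(E-E_d)^2+\hbar^2\Gamma^2/4$. Equation~(\ref{eq:beta}) reads
\begin{equation}
\beta\propto T^{-1/2}\;\overline{n\,(2\Gamma_o+3\Gamma_c)\int_0^\infty dx\,e^{-x}\,\Gamma_e/D}\, .
\label{eq:betaD}
\end{equation}
We denote by $\av{\cdot}_B$ the average weighted by this integrand, and we define the positive numbers
\begin{gather}
a=\av{\frac{\hbar^2\Gamma_e\Gamma}{2D}}_B,\qquad b=\av{\frac{\hbar^2\Gamma_d\Gamma}{2D}}_B,\nonumber\\
c=\av{\frac{2(E-E_d)^2}{D}}_B ,
\end{gather}
which satisfy $a+b+c=2$. We also define the slope of the line, $\sigma=(B-B_0)\,\partial\ln\beta/\partial B$. Differentiating Eq.~(\ref{eq:betaD}) gives
\begin{align}
\gamma_B+\iota_B&=2-b,\nonumber\\
\chi_B&=\ell-(\ell+\tfrac12)\,a-\av{2E(E-E_d)/D}_B,\nonumber\\
\sigma&=\av{2E_d(E-E_d)/D}_B .
\end{align}
With $s=\gamma_B+\iota_B$, these combine into
\begin{equation}
s=a+c,\qquad \chi_B+\sigma=\ell-(\ell+\tfrac12)\,a-c .
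\label{eq:fixedB}
\end{equation}
Hence $\ell-\chi_B-\sigma$ lies strictly between $s$ and $(\ell+1/2)s$. The first bound is approached when $\Gamma_e\to0$. The second is approached when all the widths become large compared with $\kb T/\hbar$ and $|E_d|/\hbar$. The exponents at a single field are thus confined to a triangle, whereas those of the area lie on a line.

At the maximum of the loss, $\sigma=0$, and the exponents of the maximal rate coincide with those at fixed field. For an $s$-wave dimer we then have $-s<\chi_B<-s/2$. Since $\iota_B$ was not measured in Ref.~\cite{Lecomte2024}, we eliminate it with the inequality $s\ge3\gamma_B-4$ proved in Appendix~\ref{app:iota}:
\begin{equation}
\chi_B<\min\left(0,\;2-\tfrac32\gamma_B\right)\qquad(\ell=0,\ \sigma=0).
\label{eq:swave}
\end{equation}
For a trimer, the prefactor in Eq.~(\ref{eq:betaD}) is $T^{-2}$ and $p=\lambda+2$. The same steps give
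\begin{equation}
\chi_B+\sigma=\lambda-(\lambda+2)\,a-c<\lambda .
\label{eq:trimerB}
\end{equation}

Finally, suppose that the line is narrow, $\hbar\Gamma\ll\kb T$, with any ratio $\Gamma_e/\Gamma_d$. Then $\mathcal L$ acts as a Dirac function and $\beta\propto T^{-3/2}e^{-E_d/\kb T}\,\overline{nG}$, where $G$ is evaluated at $E=E_d$. By Eq.~(\ref{eq:g}), $2-s=\av{\Gamma_d/\Gamma}_B$, and the maximum occurs at $E_d=(\ell+1/2)(2-s)\kb T$. At this point,
\begin{equation}
\chi_B=-\tfrac32+(\ell+\tfrac12)(2-s).
\label{eq:narrow}
\end{equation}
The law $L_2\propto T^{\ell-1}$ is the special case $s=1$.

\subsection{Consequences for the measured lines}

\paragraph*{Lines with $L_2\propto1/T$.} The values $\gamma_B=1$ and $\chi_B=-1$ do not by themselves identify the $s$ wave. Consider a narrow $d$-wave level with purely optical decay, for which $\gamma_B=1$ exactly. At the temperature where $\Gamma_e(\kb T/2)=4\Gamma_o$, the peak lies at $E_d=\kb T/2$ with $2-s=1/5$, and Eq.~(\ref{eq:narrow}) gives $\chi_B=-1$. The two exponents and the peak position are those of an $s$-wave line in the regime (\ref{eq:old}). The area resolves the ambiguity, since $(\chi+1/2)/(1-\iota)$ equals $5/2$ in one case and $1/2$ in the other. For the lines that change the size of a condensate, Ref.~\cite{Lecomte2024} provides independent evidence for the $s$ wave.

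\paragraph*{The line at 5.130~G.} We identify this line with the one studied in Ref.~\cite{Journeaux2026}, whose range parameter is $R^\star\approx42$~nm. From $\Gamma_e=2\hbar k/mR^\star$ we get $\hbar\Gamma_e(\kb T)\approx1.8\,\kb T$ at $2\,\mu$K, so Eq.~(\ref{eq:old}) cannot hold. The measured values $\gamma_B=0.92(10)$ and $\chi_B=-0.7(3)$ \cite{Lecomte2024} are compatible with Eq.~(\ref{eq:swave}). If the decay is optical, Eq.~(\ref{eq:main}) makes a prediction with no free parameter: the area must obey $\gamma=1$ and $\chi=-\iota/2$ at every trap power.

\paragraph*{The line at 1.755~G.} This line has $\gamma_B\approx1$ and $L_2\propto T^{0.5}$. By Eq.~(\ref{eq:swave}), a positive exponent at the peak excludes an $s$-wave dimer whatever its widths. The departure from the $d$-wave law $L_2\propto T$ was ascribed to other loss processes, but none is needed. With optical decay, Eq.~(\ref{eq:narrow}) gives $\chi_B=0.5$ for $\ell=2$ when one dimer in five dissociates before it is destroyed. With collisional decay, it gives the same temperature slope $\alpha_B\equiv\chi_B-3\gamma_B/2=-1$ for $\gamma_B=9/8$.

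\paragraph*{The line at 5.561~G.} Here $\gamma_B$ is compatible with 2 and $L_3$ increases slowly with $T$, so that $\alpha_B>-3$. For $\gamma_B=2$, an $s$-wave dimer at its peak has $\chi_B<-1$. More generally it has $\alpha_B<2-3\gamma_B$, and it is excluded as soon as $\gamma_B\ge5/3$. A trimer with $\lambda=0$ has $\chi_B<0$ by Eq.~(\ref{eq:trimerB}). These are the only two levels whose coupling survives at zero energy, and yet this line does affect a condensate \cite{Lecomte2024}. Taken at face value, the reported exponents therefore cannot describe the peak of either level. An offset from the peak is one possible explanation. A narrow dimer line has $\chi_B=E_d/\kb T-3/2$, which becomes positive about 3~mG from $B_0$ for $T=1.5\,\mu$K and a typical $\delta\mu\approx11\,\mu_{\rm B}$ \cite{Veschambre2026}. The test of \S\ref{sec:trimer} is insensitive to such an offset.

The three lines with intermediate density exponents cannot be assigned here, because their areas were not measured as functions of $n_0$, $T$ and $I$.

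\section{Conclusion}

We have shown that the area of a loss line determines the partial wave of a resonant dimer for arbitrary widths, through Eq.~(\ref{eq:main}), and that it distinguishes a dimer from a trimer, through Eq.~(\ref{eq:criterion}). The classification of Ref.~\cite{Lecomte2024}, which applies in one limit, is thereby extended to the whole crossover between two- and three-body loss and to any combination of optical and collisional decay. For peak rates we have obtained bounds that hold for all widths. They support a higher partial wave for the line at 1.755~G and reveal an inconsistency for the line at 5.561~G.

Applying the method requires initial loss rates across each line, for a few atom numbers, temperatures and trap powers. The line at 5.130~G, whose parameters are known, offers a direct test. The same procedure should apply to isolated lines in erbium and thulium.

\appendix

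\section{Monotonicity of the decay probability}
\label{app:mono}

Suppose that $\Gamma_d$ is uniform and that $\Gamma_e\propto E^p$ with $p>0$. We set $z=\Gamma_d/\Gamma_e(\kb T)$. The average $u=\av{\Gamma_d/\Gamma}$ is the mean of $z/(x^p+z)$ with weight $e^{-x}x^p/(x^p+z)$. With $t=z^{1/p}$ and $x=ty$, it becomes the mean of $1/(1+y^p)$ with weight $e^{-ty}y^p/(1+y^p)$. Therefore
\begin{equation}
\frac{du}{dt}=-\,{\rm Cov}\left(y,\frac{1}{1+y^p}\right)>0 ,
\end{equation}
because $1/(1+y^p)$ is strictly decreasing. The weight escapes to large $y$ as $t\to0$ and concentrates at $y=0$ as $t\to\infty$. Thus $u$ increases strictly from 0 to 1 with $z$, and it decreases strictly with $T$.

Once $z$ is known, Eq.~(\ref{eq:area}) for a dimer with optical decay,
\begin{equation}
\Ar=\frac{4\sqrt2\,\overline n\Lambda^3\kb T}{|\delta\mu|}\,\Gamma_o\int_0^\infty dx\,\frac{x^pe^{-x}}{x^p+z},
\end{equation}
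gives $\Gamma_o$, and hence $\Gamma_e(\kb T)=\Gamma_o/z$.

\section{Elimination of the intensity exponent}
\label{app:iota}

Let $q=\hbar^2\Gamma_d\Gamma/2D$, so that $0<q<2$ and $b=\av{q}_B$. Differentiating Eq.~(\ref{eq:betaD}) with respect to $n_0$ gives
\begin{equation}
2-\gamma_B=\av{\frac{2\Gamma_o}{2\Gamma_o+3\Gamma_c}+\frac{\Gamma_c}{\Gamma_d}\,q}_B .
\end{equation}
The first term is at least $2\Gamma_o/3\Gamma_d$, and thus at least $(\Gamma_o/\Gamma_d)\,q/3$. The second is at least $(\Gamma_c/\Gamma_d)\,q/3$. Adding them gives $2-\gamma_B\ge b/3$, that is, $s=2-b\ge3\gamma_B-4$.

\begin{thebibliography}{99}
\bibitem{Chin2010} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).
\bibitem{Yurovsky2003} V. A. Yurovsky and A. Ben-Reuven, Phys. Rev. A \textbf{67}, 050701 (2003).
\bibitem{Beaufils2009} Q. Beaufils \textit{et al.}, Phys. Rev. A \textbf{79}, 032706 (2009).
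\bibitem{Li2018} J. Li, J. Liu, L. Luo, and B. Gao, Phys. Rev. Lett. \textbf{120}, 193402 (2018).
\bibitem{Fouche2019} L. Fouch\'e \textit{et al.}, Phys. Rev. A \textbf{99}, 022701 (2019).
\bibitem{Waseem2019} M. Waseem, J. Yoshida, T. Saito, and T. Mukaiyama, Phys. Rev. A \textbf{99}, 052704 (2019).
\bibitem{Thielemann2026} F. Thielemann, J. Siemund, T. Schaetz, and K. Jachymski, arXiv:2609.04106.
\bibitem{Maier2015} T. Maier \textit{et al.}, Phys. Rev. X \textbf{5}, 041029 (2015).
\bibitem{Khlebnikov2021} V. A. Khlebnikov \textit{et al.}, arXiv:2012.09223.
\bibitem{Lecomte2024} M. Lecomte, A. Journeaux, L. Renaud, J. Dalibard, and R. Lopes, Phys. Rev. A \textbf{109}, 023319 (2024); arXiv:2310.11418.
\bibitem{Journeaux2026} A. Journeaux, J. Veschambre, M. Lecomte, E. Uzan, J. Dalibard, F. Werner, D. S. Petrov, and R. Lopes, Phys. Rev. Lett. \textbf{136}, 083404 (2026); arXiv:2509.03567.
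\bibitem{Soave2023} E. Soave \textit{et al.}, arXiv:2304.07921.
\bibitem{Fowler1967} W. A. Fowler, G. R. Caughlan, and B. A. Zimmerman, Annu. Rev. Astron. Astrophys. \textbf{5}, 525 (1967).
\bibitem{Wigner1948} E. P. Wigner, Phys. Rev. \textbf{73}, 1002 (1948).
\bibitem{Veschambre2026} J. Veschambre \textit{et al.}, arXiv:2606.28233.
\end{thebibliography}

\end{document}
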